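\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againmain}{Theorem \ref{thm:main}}
\newtheorem*{againfour}{Theorem \ref{thm:four}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Sparse $k$-AP Covering Sets from Ternary Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call $A\subseteq\NN_0$ a $k$-AP covering set if every large integer is the
last term of a $k$-term arithmetic progression whose other terms lie in $A$.
Saengrungkongka recently showed, by a Fourier-analytic and probabilistic
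argument, that for $k\geq 6$ such a set can have fewer than
$n^{\frac{k-2}{k-1}-\eps}$ elements up to $n$.
We give a one-page proof that uses only base-$3$ expansions.
The set we obtain is explicit and has $O_k\big(n^{\frac{k-3}{k-2}}\big)$
elements up to $n$, for every $k\geq 5$. A variant gives $O(n^{3/5})$ for
$k=4$. Hence the lower bound conjectured by Kiss, S\'andor, and Yang fails
for every $k\geq 4$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
We call a set $A\subseteq\NN_0$ \textbf{$k$-AP covering} if each sufficiently
large integer $x$ admits some $d\in\NN_0$ with
$\{x-d,x-2d,\dots,x-(k-1)d\}\subseteq A$.
\end{definition}

Kiss, S\'andor, and Yang \cite{KSY} introduced these sets to study generalized
Stanley sequences, which are built greedily so as to avoid nonconstant
progressions of length $k$. They require $d\geq 1$, while the definition above
follows \cite{Sae}. Our constructions always have $d\geq 1$, so they work
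under either convention.

How few elements up to $n$ can a $k$-AP covering set have?
For $k=3$, the answer has order $\sqrt n$. The lower bound comes from counting
pairs, and matching constructions appear in \cite[Thm.~2]{KSY} and \cite{Che}.
For general $k$, a random set achieves
$O_k\big(n^{\frac{k-2}{k-1}}(\log n)^{\frac1{k-1}}\big)$ \cite[Thm.~3]{KSY},
and the exponent of $n$ here was conjectured to be the truth.

\begin{conjecture}[{\cite[Conj.~1(ii)]{KSY}}]
\label{conj:ksy}
For $k\geq 3$, every $k$-AP covering set $A$ satisfies
$$\liminf_{n\to\infty}\frac{|A\cap\{0,1,\dots,n\}|}{n^{\frac{k-2}{k-1}}}>c_k,$$
where $c_k$ is a positive constant.
\end{conjecture}

Saengrungkongka refuted this for $k\geq 6$, even with $\limsup$ in place of
$\liminf$, and left the cases $k=4$ and $k=5$ open.

\begin{theorem}[\cite{Sae}]
\label{thm:sae}
Let $k\geq 6$. Then there are $\eps=\eps_k>0$ and a $k$-AP covering set $A$
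with $|A\cap\{0,1,\dots,n\}|<n^{\frac{k-2}{k-1}-\eps}$ whenever $n$ is large
enough.
\end{theorem}

The proof in \cite{Sae} starts from a trigonometric polynomial modulo a prime.
It amplifies this over many primes, smooths the result, samples a random set
from it, and finally takes a tensor power.
In Section~\ref{sec:ternary}, we prove the following stronger statement by
writing down a formula for $d$ in terms of the digits of $x$.

\begin{theorem}
\label{thm:main}
For each $k\geq 5$, some $k$-AP covering set $A$ satisfies
$$|A\cap\{0,1,\dots,n\}|=O_k\Big(n^{\frac{k-3}{k-2}}\Big).$$
\end{theorem}

Since
$$\frac{k-2}{k-1}-\frac{k-3}{k-2}=\frac1{(k-1)(k-2)}>\frac1{k^2},$$
Theorem~\ref{thm:main} implies Theorem~\ref{thm:sae} with $\eps_k=1/k^2$, and
it extends that theorem to $k=5$.
A small change to the formula, given in Section~\ref{sec:four}, settles the
last case of Conjecture~\ref{conj:ksy}, where the predicted exponent is $2/3$.

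\begin{theorem}
\label{thm:four}
Some $4$-AP covering set $A$ satisfies
$|A\cap\{0,1,\dots,n\}|=O(n^{3/5})$.
\end{theorem}

We do not claim that these exponents are optimal. Indeed, for large $k$, a
second construction in \cite{Sae}, adapted from Green and Ruzsa \cite{GR},
reaches the smaller exponent $1-c/\log\log k$.

\subsection{Relation to Earlier Digit Constructions}

Our proof relies on no outside results, but its framework is borrowed.
Choosing the progression digit by digit, leaving the leading digits alone, and
taking a union over all scales is how Kiss, S\'andor, and Yang treat $k=3$
\cite[Thm.~2]{KSY}. A base-$N$ product is also the last step in \cite{Sae}.
Reserving one digit for each constraint, and choosing a shift that cancels it,
is a device used by Keleti, Nagy, and Shmerkin \cite{KNS} and by Thornton
\cite[Lem.~2.1]{Tho} in work on squares, cubes, and their centers.
Finally, turning a small additive coincidence into a power saving by repeating
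it across digits is the method behind the sum-difference examples of Ruzsa
\cite{Ruz} and of Katz and Tao \cite[\S1]{KT}.

Reserving a digit for each of the $k-1$ terms $x-jd$ gives exactly the
conjectured exponent $\frac{k-2}{k-1}$. What we add is the observation that, in
base $3$, the term $x-4d$ needs no digit of its own, because
\begin{equation}
\label{eq:key}
1\cdot\Big(1-\frac41\Big)=3\cdot\Big(1-\frac42\Big)=9\cdot\Big(1-\frac43\Big)=-3.
\end{equation}

\subsection{Notation}

The set of nonnegative integers is written $\NN_0$, and $\lfloor y\rfloor$ is
the largest integer not exceeding $y$. An empty sum equals $0$. The constant
implied by $O_k$ depends only on $k$.

\section{Ternary Construction: Proof of
\texorpdfstring{Theorem~\ref{thm:main}}{the Main Theorem}}
\label{sec:ternary}

The argument has two steps, with one lemma for each.
\begin{enumerate}
\item \label{step:block}
We assign a real common difference $\delta(r)$ to every block $r$ of $k-2$
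ternary digits, in such a way that $r-j\delta(r)$ takes few values for each $j$.
\item \label{step:extend}
We apply $\delta$ to all but the leading blocks of $x$, and round the result to
an integer.
\end{enumerate}
We begin with step (\ref{step:block}).

\begin{lemma}
\label{lem:block}
Let $k\geq 5$ and $N=3^{k-2}$. There is a function
$\delta:\{0,1,\dots,N-1\}\to\RR$ such that
\begin{enumerate}[label=(\alph*)]
\item $0\leq\delta(r)\leq r$ for all $r$;
\item for each $j\in\{1,2,\dots,k-1\}$, the number $r-j\delta(r)$ takes at most
$3^{k-3}$ values as $r$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0<c_1<\dots<c_{k-3}$ be the elements of
$\{1,2,\dots,k-1\}\setminus\{4\}$, so that $(c_0,c_1,c_2)=(1,2,3)$.
For $r=\sum_{i=0}^{k-3}e_i3^i$ with digits $e_i\in\{0,1,2\}$, put
$$\delta(r)=\sum_{i=0}^{k-3}\frac{e_i3^i}{c_i}.$$
Then (a) holds because $c_i\geq 1$. For (b), we have
$$r-j\delta(r)=\sum_{i=0}^{k-3}e_i3^i\Big(1-\frac j{c_i}\Big).$$
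If $j\neq 4$, then $j=c_i$ for some $i$. The sum then does not depend on $e_i$,
so it takes at most $3^{k-3}$ values.
If $j=4$, then by \eqref{eq:key} the first three terms add up to
$-3(e_0+e_1+e_2)$, which takes $7$ values. There are $k-5$ other digits, so the
sum takes at most $7\cdot3^{k-5}<3^{k-3}$ values.
\end{proof}

We state step (\ref{step:extend}) for a general base, so that it can be reused
for $k=4$.

\begin{lemma}
\label{lem:extend}
Let $k\geq 3$ and $M,N\geq 2$ be integers, and let
$\delta:\{0,1,\dots,N-1\}\to\RR$ satisfy $0\leq\delta(r)\leq r$.
Suppose that $r-j\delta(r)$ takes at most $M$ values for each
$j\in\{1,2,\dots,k-1\}$. Then there is a $k$-AP covering set $A$ such that
$$|A\cap\{0,1,\dots,n\}|\leq 2k^3N\cdot n^{\frac{\log M}{\log N}}
\qquad\text{for all }n\geq 1.$$
\end{lemma}

\begin{proof}
Given an integer $x\geq k$, let $m\in\NN_0$ be such that
$kN^m\leq x<kN^{m+1}$, and write
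$$x=qN^m+\sum_{i=0}^{m-1}r_iN^i$$
with integers $k\leq q<kN$ and $0\leq r_i<N$. Define
$$D(x)=\sum_{i=0}^{m-1}\delta(r_i)N^i
\qquad\text{and}\qquad d(x)=\lfloor D(x)\rfloor+1.$$
As $0\leq D(x)\leq N^m-1$, we have $1\leq d(x)\leq N^m$.
Therefore every element of
$$A_m=\{x-j\,d(x): kN^m\leq x<kN^{m+1},\ 1\leq j\leq k-1\}$$
is an integer of size at least $kN^m-(k-1)N^m=N^m$.
Thus $A=\bigcup_{m\geq0}A_m$ lies in $\NN_0$, and it is $k$-AP covering by
construction.

To count $A_m$, fix $j$. As $x$ ranges over the integers in $[kN^m,kN^{m+1})$,
the number
$$y=x-jD(x)=qN^m+\sum_{i=0}^{m-1}\big(r_i-j\delta(r_i)\big)N^i$$
takes at most $kN\cdot M^m$ values. Since $0<d(x)-D(x)\leq 1$, the integer
$x-j\,d(x)$ is one of the $j$ integers in $[y-j,y)$.
Summing over $j<k$ gives $|A_m|\leq k^3N\cdot M^m$.
Only the sets $A_m$ with $N^m\leq n$ can meet $\{0,1,\dots,n\}$, so
\[
|A\cap\{0,1,\dots,n\}|\leq k^3N\sum_{0\leq m\leq\log_Nn}M^m
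\leq 2k^3N\cdot M^{\log_Nn}=2k^3N\cdot n^{\frac{\log M}{\log N}}.\qedhere
\]
\end{proof}

The two lemmas together give the theorem, restated here.

\begin{againmain}
For each $k\geq 5$, some $k$-AP covering set $A$ satisfies
$$|A\cap\{0,1,\dots,n\}|=O_k\Big(n^{\frac{k-3}{k-2}}\Big).$$
\end{againmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:extend} to the function $\delta$ from
Lemma~\ref{lem:block}, with $N=3^{k-2}$ and $M=3^{k-3}$.
The resulting exponent is $\frac{\log M}{\log N}=\frac{k-3}{k-2}$.
\end{proof}

\section{Five-Digit Construction: Proof of
\texorpdfstring{Theorem~\ref{thm:four}}{the Case k = 4}}
\label{sec:four}

This section is not needed for Theorem~\ref{thm:sae}.
When $k=4$, there is no term $x-4d$, so \eqref{eq:key} is of no use. We instead
take blocks of five digits and the denominators $(c_0,\dots,c_4)=(1,3,1,3,2)$.

\begin{againfour}
Some $4$-AP covering set $A$ satisfies
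$|A\cap\{0,1,\dots,n\}|=O(n^{3/5})$.
\end{againfour}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $r=e_0+3e_1+9e_2+27e_3+81e_4$ with digits $e_i\in\{0,1,2\}$, put
$$\delta(r)=e_0+e_1+9e_2+9e_3+\tfrac{81}2e_4.$$
Then $0\leq\delta(r)\leq r$, and
\begin{align*}
r-\delta(r)&=2e_1+18e_3+\tfrac{81}2e_4,\\
r-2\delta(r)&=(e_1-e_0)+9(e_3-e_2),\\
r-3\delta(r)&=-2e_0-18e_2-\tfrac{81}2e_4.
\end{align*}
The first and third expressions involve three digits each, so they take at most
$27$ values. The second takes at most $5\cdot5=25$ values.
Lemma~\ref{lem:extend} with $N=3^5$ and $M=3^3$ now gives the exponent $3/5$.
\end{proof}

\end{document}
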